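# Dependent choice and the presentation axiom are Π₁-conservative over IZF

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that unrestricted countable choice, relativized dependent choice, the presentation axiom and the regular extension axiom together add no new arithmetic theorems to intuitionistic set theory IZF. In fact they add no new Π₁ theorems in the language of set theory, even when choice for dependent types is also assumed. The proof resembles the reduction method that Arai used for intuitionistic fixed point theories.

## 1. Introduction

Classically, passing to L removes the axiom of choice from proofs of arithmetic statements. Constructive mathematics makes free use of countable and dependent choice. Can these be removed as well?

For IZF the two obvious methods fail. Ordinals need not be linearly ordered, so L does not supply choice functions. The usual realizability models validate unrestricted countable choice by assuming it in the background theory.

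IZF has intuitionistic logic and the axioms Extensionality, Pairing, Union, Power Set, Infinity, Separation, Collection and ∈-induction. We consider the following additions.

- **RDC.** If ∀x(ψ(x) → ∃y(ψ(y) ∧ φ(x,y))) and ψ(a), there is a function f on ω with f(0) = a such that ψ(f(n)) and φ(f(n), f(n+1)) hold for all n. This implies dependent choice and countable choice.
- **PAx.** Every set is a surjective image of a base. A set b is a *base* if every relation that is total on b contains a function with domain b.
- **REA.** Every set is a subset of a regular set. An inhabited transitive set X is *regular* if, whenever a ∈ X and ∀x∈a ∃y∈X xRy, some b ∈ X satisfies ∀x∈a ∃y∈b xRy and ∀y∈b ∃x∈a xRy.
- **ΠΣWI-AC†** [Fr]. Choice holds for total relations between sets generated from ω and its elements by dependent products, dependent sums, W-types and identity types. This includes choice in all finite types.

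Put T = IZF + RDC + PAx + REA and T⁺ = T + ΠΣWI-AC†.

### Previous results

Goodman [Go] proved that finite-type arithmetic with choice is conservative over Heyting arithmetic, and Beeson [B1] added extensionality. The following is known for IZF.

1. Friedman's translations [F1, F2], combined with L, eliminate choice from proofs of Π⁰₂ sentences and negative arithmetic sentences.
2. For all arithmetic sentences, Friedman and Ščedrov [FS1, Theorem 5.1] eliminated countable and dependent choice *restricted to the finite types over ω*. See also [B2, XV.2].
3. Frittaion [Fr], building on work with Rathjen [FR], extended this to choice and dependent choice *restricted to dependent types*. When W-types are included, his base theory is IZF + REA.

For the much weaker theory CZF + REA, adding RDC and PAx does not change the arithmetic theorems [R]. That result rests on a type-theoretic interpretation which does not cover IZF. For intuitionistic higher-order logic, the *rules* of countable and dependent choice are admissible [FLS], but this does not eliminate the axioms.

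To my knowledge, arithmetic conservativity over IZF has remained open even for countable choice of subsets of ω.

### The result

A sentence is Π₁ if it has the form ∀x₁…∀xₙ φ, where all quantifiers in φ are bounded.

**Theorem 1.** *Every Π₁ sentence provable in T⁺ is provable in IZF. In particular, T⁺ and IZF have the same arithmetic theorems.*

The second assertion follows because ω and the graphs of addition and multiplication are characterized by bounded formulas. The theorem also covers arithmetic statements with universally quantified set parameters, and assertions that all structures of a given finite signature satisfy a first-order sentence. It fails for Π₂ sentences if ZF is consistent, because countable choice is Π₂ and is not provable in ZF.

### The method

Arai [A] proves that strictly positive fixed points are conservative over set theories as follows. He attaches to a proof a tree of finite objects, each carrying a sequent of the base language. The extra axioms are confined to suspended cuts, which are unfolded on demand. Since the logic is intuitionistic, passing to the left premise of an implication prunes the work on the old succedent. Truth of the sequents is progressive along the tree, and transfinite induction in the base theory finishes the proof.

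Our proof has a similar shape, with suspended computations in place of suspended cuts. Rule (L3) below parallels the pruning step, and Lemma 10 parallels the progressiveness lemma.

Arai's ordinal assignment is not available here. Instead, we turn an infinite branch into a realizability model of T that refutes the given theorem. This step may use classical logic and full choice, because its conclusion concerns only branches of a recursive tree. A Boolean-valued argument then supplies the required induction in IZF.

Borrowed ideas include generic realizability [M], Friedman's replacement of falsity by another proposition [F2], recursive proof trees for choice-free set theories [FS2], and Krivine's reading of realizers as strategies [K].

## 2. A reduction to relations on ω

Let 𝓛 be the first-order language without equality that has two binary relation symbols ε and ≈. Its free variables v₀, v₁, … are kept distinct from its bound variables. Atoms and ⊥ are called *prime*.

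A formula is *conjunctive* if its main symbol is ∧ or ∀, and *disjunctive* if its main symbol is ∨ or ∃. Such a formula B has components Bᵢ for i ∈ ω:

- If B is ∀x C(x) or ∃x C(x), then Bᵢ = C(vᵢ).
- If B is C ∧ D or C ∨ D, then B₀ = C and Bᵢ = D for i ≥ 1.

For a fixed sentence A, an *instance* is a formula obtained from A by repeatedly passing to a component or to one side of an implication. Up to the choice of free variables there are finitely many instances. Their truth in a structure is therefore definable in IZF.

Write mEn for (m,n) ∈ E. Let B^{E,Q} say that B holds in (ω,E,Q), with vᵢ denoting i. Let WF(E) be

∀X [ ∀n∈ω ( ∀m∈ω (mEn → m∈X) → n∈X ) → ω ⊆ X ].

In IZF, WF(E) allows the recursive definition c(n) = {c(m) : m∈ω, mEn}. Conversely, any function c on ω satisfying mEn → c(m) ∈ c(n) yields WF(E) by ∈-induction. So WF(E) is equivalent to a Σ₁ formula.

Define

A\* := ∀E ∀Q ( WF(E) → A^{E,Q} ).

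**Theorem 2.** *If T ⊢ A\*, then IZF proves that (M,∈,=) ⊨ A for every inhabited set M.*

**Lemma 3.** *For each Π₁ sentence π there is an 𝓛-sentence A such that IZF proves both of the following:*

1. *π implies A\*.*
2. *If (M,∈,=) ⊨ A for every inhabited M, then π.*

*Proof.* Let π′ be π with ε and ≈ in place of ∈ and =. Let A be Ext → π′, where Ext is

∀x,y (x≈y ↔ ∀z (z ε x ↔ z ε y)) ∧ ∀x,y,z (x≈y ∧ x ε z → y ε z).

For (1), assume WF(E) and Ext^{E,Q}, and define c by the recursion above. Then Q is symmetric on ω, and mQn implies c(m) = c(n).

We prove the converse by E-induction on m. Suppose c(m) = c(n). Every E-predecessor of either number has the same c-value as some predecessor of the other. These two predecessors are Q-related by the induction hypothesis. By Ext, m and n have the same predecessors, so mQn.

It follows that mEn ↔ c(m) ∈ c(n). Thus c maps ω onto a transitive set, and it preserves and reflects all 𝓛-formulas. A true Π₁ sentence holds in every transitive set, so (1) follows.

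For (2), given x₁,…,xₙ, take M to be the transitive closure of {∅,x₁,…,xₙ}. It satisfies Ext, and bounded formulas are absolute for it. ∎

Theorem 2 and Lemma 3 give Theorem 1 for T. Sections 3–6 prove Theorem 2, and Section 7 passes to T⁺.

### Heyting-valued models

We use Grayson's theorem [Gr], in the following form. Provably in IZF, each theorem of IZF has value 1 in the Heyting-valued universe V^H, for any complete Heyting algebra H. The algebra is not assumed nontrivial. If H is Boolean, each theorem of ZF has value 1.

The canonical names x̌ satisfy

⟦∀y∈x̌ φ(y)⟧ = ⋀_{y∈x} ⟦φ(y̌)⟧,  ⟦∃y∈x̌ φ(y)⟧ = ⋁_{y∈x} ⟦φ(y̌)⟧,

and the canonical name of ω denotes ω.

Call a formula *positive* if it is built from x∈y, x=y and primitive recursive relations on ω using ∧, ∨, ∃ and bounded ∀. A true positive formula has value 1 at the canonical names of its parameters. This follows by induction on the formula, using the defining equations for the primitive recursive case.

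## 3. Programs with side threads

Sections 3 and 4 take place in ZFC. Fix a primitive recursive pairing bijection ⟨·,·⟩ with projections (·)₀ and (·)₁.

We use ordinary deterministic programs on natural numbers with two extra instructions, ask(q) and fork(g). Write a·b for the initial configuration of program a on input b. Write halt(a) for a halted configuration with output a.

An *oracle* is a pair (σ,Z), where σ is a partial function from ω to ω and Z ⊆ ω ∖ dom σ. The *thread* of a configuration is its sequence of execution steps.

- At ask(q), the thread receives σ(q) if this is defined. Otherwise it is stuck.
- At fork(g), a side thread starts from g·0, and the current thread continues. Threads do not communicate.

We define two properties of a configuration m inductively, that is, as least fixed points.

- m is *clear* if its thread asks no question outside dom σ and all side threads it starts are clear. A clear thread may run forever.
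- m *aborts* if its thread reaches either ask(q) with q ∈ Z or a fork whose side thread aborts, and all side threads it started before that point are clear.

Say that m *returns a* if m is clear and its thread halts with output a. For X ⊆ ω, write

**m ⇓ X** if m aborts or returns an element of X.

These notions respect sequential composition. If each of a finite or infinite sequence of subcomputations returns, the combined thread is clear. If the first one that does not return aborts, the combined thread aborts.

A universal program can issue the same ask and fork instructions as the program it simulates. So the s-m-n and recursion theorems hold, with indices independent of the oracle.

An *address* is a nonempty finite sequence of numbers. Let m_σ[(n)] be the nth configuration of the thread of m, if it exists. If m_σ[s] executes fork(g), let m_σ[s⌢n] be the nth configuration of the thread of g·0.

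The partial operation m_σ[s] is monotone in σ. Each of its values uses only a finite part of σ, and for finite σ it is primitive recursive. An address s is *open* if m_σ[s] asks a question outside dom σ.

Order addresses lexicographically, with a sequence preceding its extensions, and add a top element ∞. A side thread then lies between its fork and the next step of its parent.

**Lemma 4.** *If m is clear, put s\* = ∞. If m aborts, one can choose an address s\* at which a question in Z is asked. In either case the following hold.*

1. *The addresses below s\* that are defined for σ are well-ordered, and none is open.*
2. *If σ′ ⊇ σ, every address below s\* that is defined for σ′ is already defined for σ.*

*Proof.* Part (1) follows by induction on the definitions of "clear" and "aborts", since a finite or ω-indexed sum of well-orders is a well-order.

For (2), a defined address is reached from (0) by a finite increasing chain of execution steps and forks. If σ could not follow this chain, the last address it reached would be open and below s\*. ∎

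## 4. A realizability interpretation of T

Fix an oracle. A *name* is a set of pairs (k,c), where k ∈ ω and c is a name. For formulas with names as parameters, define sets of realizers as follows.

- ‖a∈b‖ = {⟨k,r⟩ : for some c, (k,c) ∈ b and r ∈ ‖a=c‖}.
- ⟨u,w⟩ ∈ ‖a=b‖ iff u·k ⇓ ‖c∈b‖ for all (k,c) ∈ a, and w·k ⇓ ‖c∈a‖ for all (k,c) ∈ b.
- ‖⊥‖ = ∅.
- ‖φ∧ψ‖ = {⟨r,s⟩ : r ∈ ‖φ‖, s ∈ ‖ψ‖}.
- ‖φ∨ψ‖ = {⟨0,r⟩ : r ∈ ‖φ‖} ∪ {⟨1,r⟩ : r ∈ ‖ψ‖}.
- ‖φ→ψ‖ = {u : u·r ⇓ ‖ψ‖ for all r ∈ ‖φ‖}.
- ‖∀x φ‖ = ⋂ₐ ‖φ(a)‖ and ‖∃x φ‖ = ⋃ₐ ‖φ(a)‖, where a ranges over all names.

To "compute a realizer of φ" will mean to run a computation t with t ⇓ ‖φ‖. The program must not depend on the oracle or on the names. This uniformity matters, because an aborting computation satisfies every such requirement.

**Proposition 5.** *For each sentence φ provable in T there is a number e such that ZFC proves that e·0 ⇓ ‖φ‖ for every oracle.*

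*Proof.*

**Logic.** The usual programs for pairing, case distinction, abstraction and application work, because aborts propagate through composition. For ∀-introduction, note that if t ⇓ Xₐ for every a, then t ⇓ ⋂ₐ Xₐ, since t has at most one output.

**Equality.** By the recursion theorem choose ι = ⟨u,u⟩ such that u·k outputs ⟨k,ι⟩. Induction on rank gives ι ∈ ‖a=a‖. Symmetry is realized by exchanging coordinates.

For transitivity, use the recursion theorem to define

τ(r,s) = ⟨ θ((r)₀,(s)₀), θ((s)₁,(r)₁) ⟩.

Here θ(u,w) is the program that, on input k, computes ⟨l,r′⟩ by u·k, computes ⟨n,s′⟩ by w·l, and outputs ⟨n,τ(r′,s′)⟩. Induction on the rank of b shows that τ(r,s) ∈ ‖a=c‖ whenever r ∈ ‖a=b‖ and s ∈ ‖b=c‖.

Let r ∈ ‖a=b‖. If ⟨k,s⟩ realizes b∈c, then ⟨k,τ(r,s)⟩ realizes a∈c. If ⟨k,s⟩ realizes c∈a, compute ⟨l,r′⟩ by (r)₀·k and output ⟨l,τ(s,r′)⟩ for c∈b. Substitution in arbitrary formulas follows by induction.

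Consequently, up to uniform conversions, bounded quantifiers obey these clauses:

- u realizes ∀x∈a φ(x) iff u·k ⇓ ‖φ(c)‖ for all (k,c) ∈ a.
- ⟨k,r⟩ realizes ∃x∈a φ(x) iff r ∈ ‖φ(c)‖ for some c with (k,c) ∈ a.

**The axioms of IZF.** Extensionality is immediate from these clauses. Pairing, Union and Separation are witnessed respectively by

- {(0,a), (1,b)},
- {(⟨k,l⟩,c) : (k,b) ∈ a and (l,c) ∈ b for some b},
- {(⟨k,r⟩,c) : (k,c) ∈ a and r ∈ ‖φ(c)‖}.

Their realizers only rearrange pairs and insert ι.

For Power Set, take p = {(0,b) : b ⊆ ω × ran a}. For any name d, the Separation name d′ for {x∈a : x∈d} satisfies (0,d′) ∈ p. From a realizer of d ⊆ a we compute one of d = d′, and hence one of d ∈ p.

For Infinity, put n̄ = {(m,m̄) : m<n} and ω̄ = {(n,n̄) : n∈ω}. The name for 0 is empty. From n we compute a realizer saying that the name for n+1 is the successor of n̄. So ω̄ is realized to consist exactly of ∅ and the successors of its own elements.

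For Collection on a, consider each (k,c) ∈ a and each r ∈ ‖∃y φ(c,y)‖. Choose a name d with r ∈ ‖φ(c,d)‖. The set of all resulting pairs (0,d) is a collecting name.

For ∈-induction, let u realize ∀x(∀y∈x φ(y) → φ(x)). Compute an index h such that h·k runs u·h for every k. Induction on rank gives u·h ⇓ ‖φ(a)‖ for all a.

Write op(a,b) for the ordered-pair name built from the Pairing names.

**Names for functions.** Say that a family (k_ξ,t_ξ), for ξ ∈ I, *has a test* if a fixed program does the following. Given k_ξ, k_η and a realizer of t_ξ = t_η, it either aborts, or returns and ξ = η.

Suppose the family has a test, and put b = {(k_ξ,t_ξ) : ξ∈I}. For any family of names d_ξ, let

f_d = {(k_ξ, op(t_ξ,d_ξ)) : ξ∈I}.

Then f_d is uniformly realized to be a function with domain b, and from k_ξ we compute a realizer of f_d(t_ξ) = d_ξ. Only single-valuedness needs an argument. From equality of the first coordinates, run the test. If it does not abort, then ξ = η, and ι realizes equality of the second coordinates.

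The family (n,n̄) has a test. If m = n, return. If, say, m < n, then ⟨m,ι⟩ realizes m̄ ∈ n̄. Combine this with the realizer of m̄ = n̄ and the IZF theorem ∀x ¬(x∈x). We obtain a computation t ⇓ ∅, which must abort.

**RDC.** Let u realize the first premise. Put a₀ = a and let r₀ ∈ ‖ψ(a₀)‖. As long as u·rₙ does not abort, it returns a pair ⟨rₙ₊₁,wₙ⟩. Choose a name aₙ₊₁ with

rₙ₊₁ ∈ ‖ψ(aₙ₊₁)‖ and wₙ ∈ ‖φ(aₙ,aₙ₊₁)‖.

After an abort, let all remaining aₙ be ∅. The witness is {(n,op(n̄,aₙ)) : n∈ω}. On input n, the realizer repeats the first n+1 of these computations. By determinism, it aborts or obtains exactly rₙ and wₙ.

**PAx.** This is the only use of side threads. For an ordinal α, define recursively t_α = {(0,t_γ) : γ<α}. We construct a test for the names t_α with α infinite.

Let r⁰ ∈ ‖t_α = t_β‖, with α and β infinite. Consider the infinite loop whose round n computes

rⁿ⁺¹ = ((rⁿ)₀·0)₁.

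The definition of equality gives the following.

(†) Suppose rⁿ ∈ ‖t_γ = t_δ‖ and γ′ < γ. Then round n either aborts or returns an element of ‖t_{γ′} = t_{δ′}‖ for some δ′ < δ.

Apply (†) along α > n > n−1 > … > 0. This shows that round n aborts or returns, provided no earlier round aborted. So either the loop aborts, or no round aborts and the loop is clear.

In the latter case, induction on γ shows that rⁿ ∈ ‖t_γ = t_δ‖ implies γ ≤ δ, for all n and δ. Indeed, for each γ′ < γ, (†) and the induction hypothesis give γ′ ≤ δ′ < δ. In particular α ≤ β.

The test forks this loop, forks the same loop for the symmetric realizer of t_β = t_α, and halts. Either it aborts, or it returns and α = β.

Now enumerate a given name a as {(k_ξ,c_ξ) : ξ∈I}, where I is a set of infinite ordinals. Put b = {(k_ξ,t_ξ) : ξ∈I}. Then f_c is realized to be a surjection from b onto a.

To see that b is realized to be a base, let u realize ∀x∈b ∃y φ(x,y). For each ξ, choose d_ξ with u·k_ξ ⇓ ‖φ(t_ξ,d_ξ)‖. Then f_d is a choice function, and a realizer of this fact is computed from u.

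**REA.** Take an uncountable regular κ such that the given name lies in H_κ. Put

X = {(0,c) : c is a name in H_κ}.

The constant program with output ⟨0,ι⟩ realizes a ⊆ X for every name a ∈ H_κ. So X is realized to be transitive and to include the given set. It is clearly inhabited.

Suppose a ∈ H_κ and u realizes ∀x∈a ∃y∈X φ(x,y). For each (k,c) ∈ a, choose a name d_{k,c} ∈ H_κ with (u·k)₁ ⇓ ‖φ(c,d_{k,c})‖. By regularity of κ, the name b = {(k,d_{k,c}) : (k,c)∈a} lies in H_κ. The program k ↦ ⟨k,(u·k)₁⟩ realizes both ∀x∈a ∃y∈b φ and ∀y∈b ∃x∈a φ. ∎

### Realizers of 𝓛-formulas

Let Δ be a set of 𝓛-atoms, and put E_Δ = {(i,j) : (vᵢ ε vⱼ) ∈ Δ}. For each disjunctive formula B, introduce a marked copy B°. Relative to Δ and the oracle, define:

- |⊥| = ∅.
- For an atom B, |B| = ω if B ∈ Δ, and |B| = ∅ otherwise.
- For conjunctive B, |B| = {a : a·i ⇓ |Bᵢ| for all i}.
- For disjunctive B, |B°| = {⟨i,b⟩ : b ∈ |Bᵢ|} and |B| = {a : a·0 ⇓ |B°|}.
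- |C→C′| = {a : a·u ⇓ |C′| for all u ∈ |C|}.

**Proposition 6.** *If T ⊢ A\*, there is a number e such that ZFC proves the following. For every oracle and every Δ with E_Δ well-founded, e·0 ⇓ |A|.*

*Proof.* Let E be the name {(⟨m,n⟩,op(m̄,n̄)) : (vₘ ε vₙ) ∈ Δ}. Define the name Q in the same way from ≈.

Given an instance B, we can convert uniformly in both directions between |B| and ‖B^{E,Q}‖, reading vₙ as n̄. Consider an atom. In one direction, output ⟨⟨m,n⟩,ι⟩. In the other, apply the test for numerals to both coordinates. This aborts unless the atom belongs to Δ. The compound cases follow by induction from the clauses for connectives and bounded quantifiers.

Next we realize WF(E). Let a realizer of its premise for a name X be given. Using the atomic conversion, compute a program p with this property: if g·m ⇓ ‖m̄∈X‖ for all m with (m,n) ∈ E_Δ, then p·⟨n,g⟩ ⇓ ‖n̄∈X‖. Compute h such that h·n runs p·⟨n,h⟩. Induction on E_Δ gives h·n ⇓ ‖n̄∈X‖ for every n.

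Apply the realizer of A\* from Proposition 5 to this realizer of WF(E), and convert the result to |A|. ∎

## 5. The reduction tree

Fix A and e as in Proposition 6. We identify formulas with their codes.

Let ρ_B be the program that, on input u, asks ⟨B,u⟩ and outputs the answer. A question is *legal for Γ* if it has the form ⟨B,u⟩ with B ∈ Γ not prime.

A *frame* is a triple (D,m,β). Its *goal* D is an instance or a marked instance, m is a configuration, and its *bound* β is an address or ∞.

A *node* consists of:

- a clock t ∈ ω;
- a finite set Γ of instances;
- a finite partial function σ;
- a nonempty list of frames Φ₀,…,Φₖ.

Its *sequent* is Γ ⇒ D, where D is the goal of the last frame. To *push* (D,m) is to append the frame (D,m,∞). The root has t = 0, Γ = σ = ∅, and the single frame (A,e·0,∞).

Fix a primitive recursive list (jₜ,sₜ) in which every pair of a number and an address occurs infinitely often.

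A node is a leaf if Γ contains ⊥ or the last goal. Otherwise its children have clock t+1 and are given by the rules below. Put (j,s) = (jₜ,sₜ), and if j ≤ k write Φⱼ = (D,m,β).

**Left rules.** These apply if j ≤ k, s < β, and m_σ[s] asks a legal question q = ⟨B,u⟩ that is not in dom σ.

- **(L1)** If B is conjunctive, there is one child. Add B_u to Γ and set σ(q) = ρ_{B_u}.
- **(L2)** If B is disjunctive, there is a child for each i. Add Bᵢ to Γ and set σ(q) = ⟨i,ρ_{Bᵢ}⟩.
- **(L3)** If B is C → C′, there are two children.
  - In the *answer*, add C′ to Γ and set σ(q) = ρ_{C′}.
  - In the *challenge*, delete all frames after Φⱼ, lower the bound of Φⱼ to s, and push (C,halt(u)).

**Right rules.** These apply if j = k, s has length one, m_σ[s] has halted with output a, and D is not prime.

- **(R1)** If D is conjunctive, there is a child for each i. Push (Dᵢ,a·i).
- **(R2)** If D is disjunctive and unmarked, push (D°,a·0).
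- **(R3)** If D = B° and a = ⟨i,b⟩, push (Bᵢ,halt(b)).
- **(R4)** If D is C → C′, add C to Γ and push (C′,a·ρ_C).

If no rule applies, there is one child, which differs only in its clock. Under a standard coding, the child relation is primitive recursive.

**Lemma 7 (ZFC).** *Take an infinite branch from the root, and let Δ be the set of atoms that enter Γ along it. There is an oracle for which e·0 ⇓ |A| fails.*

*Proof.* Let Γ_∞ and σ_∞ be the unions along the branch.

A frame keeps its identity when its bound is lowered. Call it *permanent* if it is never deleted. The root frame is permanent. Call a question *blocked* if some challenge to it pushes a permanent frame.

A frame in position j+1 can be deleted only by a challenge in a position at most j. Hence:

(‡) If the bound of a permanent frame has a final value s ≠ ∞, the question asked at s is blocked.

Define an oracle (σ,Z) as follows.

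- σ is the restriction of σ_∞ to unblocked questions.
- Z consists of the questions legal for Γ_∞ that are neither blocked nor in dom σ_∞.

We prove two claims by simultaneous induction on complexity, ranking B° between B and its components.

**(a)** If B ∈ Γ_∞, then ρ_B ∈ |B|.

**(b)** If a permanent frame has goal D and configuration m, then m ⇓ |D| fails.

Claim (b) for the root frame proves the lemma.

*Proof of (a).* The branch has no leaf, so B ≠ ⊥. For atoms the claim holds by the definition of Δ.

Let B be compound, and suppose q = ⟨B,u⟩ is unblocked. Then either q ∈ Z and ρ_B·u aborts, or ρ_B·u returns the value assigned by a left rule. The formula added by that rule belongs to Γ_∞. By the induction hypothesis (a), the value is as required by the definition of |B|.

It remains to consider a blocked q. Then B is an implication C → C′, and some permanent frame has goal C and configuration halt(u). By the induction hypothesis (b), u ∉ |C|. So nothing is required of ρ_B·u.

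*Proof of (b).* Suppose m ⇓ |D|, and take s\* from Lemma 4.

We first show that the frame's bound never falls below s\*. Every bound other than ∞ is an address defined for σ_∞. If the bound fell below s\*, then by Lemma 4 all its later values would lie in a well-ordered set of addresses that are defined and not open for σ. The bound would therefore have a final value s in that set. By (‡), the question at s is blocked. So s is open for σ, a contradiction.

Suppose m aborts, with question q ∈ Z at s\*. The bound never equals s\*, since that value would be final and q would be blocked. So the bound always exceeds s\*.

From some node on, q is legal and s\* is defined for the node's finite function. The pair consisting of this frame's position and s\* is scheduled infinitely often, so a left rule is applied to it. That rule either puts q into dom σ_∞ or lowers the bound to s\*. Both are impossible.

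Thus m returns some a ∈ |D|. Now s\* = ∞, so the frame is never challenged.

If D is prime, this frame stays last forever. Since no node is a leaf, D ∉ Γ_∞. Hence |D| = ∅, a contradiction.

If D is not prime, the schedule ensures that a right rule is applied to the frame. The output used is a, because σ and all the finite functions on the branch are restrictions of σ_∞. The pushed frame is permanent, so the induction hypothesis (b) applies to it.

In cases (R1)–(R3), this directly contradicts a ∈ |D|. In case (R4), the induction hypothesis (a) gives ρ_C ∈ |C|, while a·ρ_C ⇓ |C′| fails. Again a ∉ |D|. ∎

**Corollary 8.** *ZF proves that, for every infinite branch from the root, the relation E_Δ has an infinite descending sequence.*

*Proof.* ZFC proves this by Proposition 6 and Lemma 7. In ZF, code a given branch by a set x ⊆ ω, and apply the ZFC theorem in L[x]. A descending sequence in L[x] is a descending sequence in V. ∎

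## 6. Proof of Theorem 2

We now argue in IZF. For a successor relation R on a set P, let Acc be the least subset of P that contains p whenever it contains all successors of p. Induction on Acc shows that it is also closed under taking successors.

**Lemma 9.** *For each p ∈ P there is a complete Boolean algebra 𝔹 with these properties.*

1. *The statement "there is an infinite Ř-path starting at p̌" has value 1 in V^𝔹.*
2. *If 0 = 1 in 𝔹, then p ∈ Acc.*

*Proof.* Let S be the set of nonempty finite paths starting at p, ordered by extension. Let W consist of the paths whose last entry is in Acc. Then W is upward closed. For upward closed U ⊆ S, put

∼U = {s ∈ S : every t ⊇ s that belongs to U belongs to W}.

This is the implication U → W in the complete Heyting algebra of upward closed sets. The fixed points of ∼∼ therefore form a complete Boolean algebra 𝔹. Its top is S and its bottom is W. Meets are intersections, and joins are obtained by applying ∼∼ to unions.

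If W = S, the one-entry path lies in W. This proves (2).

Put ↑s = {t∈S : t ⊇ s} and [s] = ∼∼↑s. Let G be the name that assigns value [s] to š. The one-entry path receives value 1, so G is inhabited with value 1.

Two paths with a common extension are comparable. Hence ↑s ∩ ↑t ⊆ ⟦š⊆ť ∨ ť⊆š⟧. Applying ∼∼, which preserves finite intersections, shows that G is a chain with value 1.

Fix s, and let U be the union of the sets ↑s′ over all one-step extensions s′ of s. We claim that ∼U ⊆ ∼↑s. Let t ∈ ∼U, and let r extend both t and s. Every one-step extension of r lies in U, and hence in W. So all successors of the last entry of r are in Acc. Thus r ∈ W, proving the claim.

It follows that [s] ≤ ⋁_{s′} [s′]. So, with value 1, every member of G has a longer extension in G. Being a finite path is a positive property, so the members of G are finite Ř-paths. Their union is the required infinite path. ∎

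Fix an inhabited set M and an element x₀ ∈ M. A *state* is a pair (N,f) such that:

- N is a node;
- f is a finite sequence from M, assigning a value f(i) to each free variable vᵢ of the sequent of N;
- all formulas in the set Γ of N are true in (M,∈,=) under f.

A state (N′,f′) is a *successor* of (N,f) if N′ is a child of N and f ⊆ f′. Let R be this relation. Call a state *true* if its last goal is true under f, reading B° as B.

**Lemma 10.** *If all successors of a state are true, the state is true.*

*Proof.* Which case of the tree definition applies is decidable. When a child has additional free variables, we pad f with x₀ unless another value is specified.

At a leaf, the conclusion follows from the truth of Γ. If only the clock changes, it is immediate.

For (L1), the added component is true. So the child gives a successor with the same goal.

For (L2), take a true disjunct. If B is existential, take i to be the length of f and extend f by a witness. In either case we obtain a successor with the same goal.

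For (L3), the challenge leaves Γ unchanged and therefore gives a successor. So C is true. Since C → C′ is in Γ, C′ is true. The answer therefore also gives a successor, and it has the original goal.

For (R1), use both components of a conjunction. For a universal formula, take i to be the length of f, and consider the extension of f by each x ∈ M.

For (R2) and (R3), truth of the new goal implies truth of the old one.

For (R4), assume C is true. Then the child gives a successor, so C′ is true. ∎

Apply Lemma 9 to the initial state p = (root, ∅). Every member of R is a pair ((N,f),(N′,f′)) with these properties:

- N′ is a child of N.
- f and f′ are finite sequences, and f ⊆ f′.
- For all i and j, either vᵢ ε vⱼ is not a hypothesis of N′, or f′(i) and f′(j) are defined and f′(i) ∈ f′(j).

This description of R is positive. To express single-valuedness positively, say that any two entries have different numerical indices or equal values. The description therefore holds of Ř with value 1.

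Now reason in V^𝔹, where ZF holds. The infinite path gives an infinite branch of the reduction tree from its root. The union of its assignments is a function f such that

(i,j) ∈ E_Δ implies f(i) ∈ f(j).

By Corollary 8, E_Δ has an infinite descending sequence. This contradicts Foundation.

Thus 0 = 1 in 𝔹, and so p ∈ Acc. By Lemma 10, every state in Acc is true. The goal of p is A, so (M,∈,=) ⊨ A. This proves Theorem 2, and hence Theorem 1 for T. ∎

## 7. Adding choice for dependent types

We use the following theorem of Frittaion [Fr, §§3–4].

> For each theorem θ of T⁺, the theory T proves that θ is realized in the extensional realizability universe over every partial combinatory algebra over ω.

In this semantics, realizers come in pairs, written a=b ⊩ φ, and names are sets of triples. The clauses for connectives and quantifiers are those of Section 4, without aborts, applied to both coordinates together. For example, a=b ⊩ φ→ψ means that c=d ⊩ φ implies ac=bd ⊩ ψ. Falsity is never realized.

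The natural numbers have names ṅ = {(m,m,ṁ) : m<n}, and {(n,n,ṅ) : n∈ω} is realized to be ω. There are also canonical names op(x,y) for ordered pairs [FR].

**Lemma 11.** *If T⁺ ⊢ A\*, then IZF ⊢ A\*.*

*Proof.* We follow the two-step method of Goodman and Beeson, inserting Theorem 1 for T between the steps.

Let Sk(F) say that F is a partial function from ω to ω such that, for every disjunctive instance B:

- if B^{E,Q}, then F(B) is defined;
- if F(B) = i, then Bᵢ^{E,Q}.

Let π be the sentence

∀E,Q,F ( WF(E) ∧ Sk(F) → A^{E,Q} ).

*Step 1: T proves π.* Assume WF(E) and Sk(F). Use the algebra of indices of functions partial recursive in F. Let Ė = {(0,0,op(ṁ,ṅ)) : m,n∈ω, mEn}, and name Q in the same way.

The equation ṁ = ṅ is realized only if m = n, since otherwise one name is realized to belong to the other. So an atom is realized exactly when it is true, and a fixed realizer works for all true atoms.

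By simultaneous induction on instances B, we obtain:

1. If B is realized, then B^{E,Q}.
2. If B^{E,Q}, a fixed program relative to F computes from B a number r with r=r ⊩ B.

For conjunctive formulas, work componentwise. For disjunctive formulas, (1) is immediate, and (2) uses F to select a true component.

For C → C′, assertion (1) follows from (2) for C and (1) for C′. For assertion (2), output the program that ignores its input and computes the realizer for C′. If it receives a realizer of C, then C is true. So C′ is true and this computation succeeds.

WF(Ė) is also realized. Suppose a=b realizes its premise for X. By the recursion theorem, choose h with

h a n ≃ (a n)(λm.λu. h a m).

Induction on E gives h a n = h b n ⊩ ṅ∈X for every n.

By Frittaion's theorem, A\* is realized. Hence A is realized for the names of E and Q, and (1) gives A^{E,Q}.

*Step 2: IZF proves π.* The formula WF(E) is equivalent to a Σ₁ formula. Both Sk(F) and A^{E,Q} are bounded in E, Q, F and the structure of arithmetic. So π is equivalent to a Π₁ sentence, and Theorem 1 for T applies.

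*Step 3: removing F.* Work in IZF and assume WF(E). A *condition* is a numerically coded finite function p from disjunctive instances to ω, such that the component of B with index p(B) is true for every B ∈ dom p.

For an upward closed set U of conditions, put

JU = {p : ∀q⊇p ∃r⊇q (r∈U)},

where q and r range over conditions. The operator J is inflationary and idempotent, and it preserves finite intersections. Its fixed points form a complete Heyting algebra H.

For a proposition θ, let [θ] be the set of all conditions p such that θ holds. The empty function is a condition, so [θ] = 1 implies θ. Directly from the definitions, θ ↦ [θ] preserves implication and all meets and joins.

Hence ⟦φ(x̌₁,…,x̌ₙ)⟧ = [φ(x₁,…,xₙ)] for every bounded φ. For atoms this follows by ∈-induction, and the other cases follow by induction on φ. In particular, the Σ₁ form of WF shows that WF(Ě) has value 1.

Let Ḟ be the name that gives the pair (B,i) the value J{p : p(B)=i}. Then Sk(Ḟ) has value 1:

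- Different values for the same B are incompatible.
- A condition selects only true components.
- If B is true, every condition either has B in its domain or extends to one that does.

Since π is a theorem of IZF, it has value 1 in V^H. Therefore [A^{E,Q}] = 1, and A^{E,Q} follows. ∎

**Proof of Theorem 1.** Suppose T⁺ proves a Π₁ sentence, and take the corresponding A from Lemma 3. Then T⁺ ⊢ A\*. By Lemma 11, IZF ⊢ A\*, and so T ⊢ A\*. Theorem 2 and Lemma 3(2) show that IZF proves the original sentence. ∎
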